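\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Relative Entropy, Unsynchronised AIMD, and Convex Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the AIMD algorithm of Wirth, St\"udli, Yu, Corless and Shorten, agents react to a one-bit capacity signal with a probability that depends on their own average allocation. We prove that the averages converge almost surely to the optimal set whenever the associated costs are convex. The probabilities may be discontinuous or zero, and the AIMD parameters are arbitrary. With a slowly vanishing gain, the algorithm finds a minimizer of every separable convex allocation problem, including those whose solution lies on the boundary.

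At a smooth optimum we determine the exact rate of convergence. We also prove the conjecture of the same authors that averaging over a long finite window concentrates at the optimum, and we weaken the known conditions for several coupled resources.
\end{abstract}

\section{Introduction}

Vehicles at a charging site, loads on a power line and flows on a link must share a limited resource, often without exchanging information. With the capacity normalized to one, the task is to
\begin{equation}\label{eq:num}
\text{minimize}\quad \sum_{i=1}^n f_i(w_i)\qquad\text{subject to}\quad \sum_{i=1}^n w_i=1,\quad w_i\ge0,
\end{equation}
where the convex cost $f_i$ is known only to agent $i$.

Wirth et al.\ \cite{W} proposed to solve \eqref{eq:num} by the \emph{additive-increase multiplicative-decrease} (AIMD) algorithm. All demands grow linearly until a signal announces that the capacity has been reached. Agent $i$ then cuts its demand by a fixed factor with probability $\lambda_i(\bar x_i)$. Here $\bar x_i$ is its average allocation over the past capacity events, and $\lambda_i(r)=\Gamma f_i'(r)/r$. The main theorem of \cite{W} gives almost sure convergence of the averages to the optimum if the AIMD parameters of the agents are matched and
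\begin{enumerate}
\item[(A1)] each $\lambda_i$ is continuous;
\item[(A2)] each $r\mapsto r\lambda_i(r)$ is strictly increasing;
\item[(A3)] each $\lambda_i$ is bounded below by a positive constant.
\end{enumerate}
These conditions exclude costs with kinks or linear pieces, costs as simple as $r^4$, and all problems whose solution gives some agent nothing. The theorem provides no rate. For averages over a window of length $T$, the behavior as $T\to\infty$ is left as a conjecture in \cite{W}.

Our treatment of these questions rests on two observations.

\medskip
\emph{Observation 1 (Balance):} In the long run an agent gives up as much as it gains, and the gains of different agents are proportional. This is an identity along every sample path, whatever the response probabilities are. It makes mixing estimates, and hence (A3), unnecessary.

\medskip
\emph{Observation 2 (Entropy):} The balance identity can be inserted into the increment of the relative entropy between an optimal point and the running average. What remains has a sign, agent by agent, because marginal costs are monotone. No continuity is needed for this.

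\medskip
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:alg} describes two response rules. The results are stated in Section~\ref{sec:conv} and compared with earlier work in Section~\ref{sec:rel}. Section~\ref{sec:ex} contains examples that show their sharpness. The proofs are in the Appendix.

\begin{remark}
\textbf{The main contribution} is Theorem~\ref{t:main}, which replaces all the hypotheses above by monotonicity of the marginal costs. Its Corollary~\ref{c:all} solves \eqref{eq:num} for all convex costs. Theorem~\ref{t:rate} gives the exact rate, Theorem~\ref{t:window} settles the finite-window conjecture, and Theorem~\ref{t:multi} treats coupled resources. As in the theorems of \cite{W}, time is indexed by capacity events. We do not analyze the error of a time-discretized implementation.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
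Throughout, $n\ge2$ and $e=(1,\dots,1)^\top$. The standard simplex in $\R^n$ is $\Sigma$, its relative interior is $\ri\Sigma$, and $V=\{v:e^\top v=0\}$. Norms and distances refer to the $1$-norm, and $|J|$ is the Lebesgue measure of a set $J$. The relative entropy $D(w\|w')=\sum_i w_i\log(w_i/w_i')$ of $w,w'\in\Sigma$ satisfies Pinsker's inequality $D(w\|w')\ge\frac12\|w-w'\|^2$. The letter $C$ denotes constants that may change from line to line.

\subsection{AIMD algorithms and the balance identity}
Fix $\alpha\in\ri\Sigma$ and $\beta\in(0,1)^n$, and put
\[
c_i=(1-\beta_i)/\alpha_i,\qquad c=\max_i c_i .
\]
The matching condition of \cite{W} is that all $c_i$ are equal. We do not assume it.

Let $x(k)\in\Sigma$ be the allocation at the $k$th capacity event. Put $\xi_i(k)=1$ if agent $i$ responds to this event and $\xi_i(k)=0$ otherwise. Then
\begin{equation}\label{eq:aimd}
x_i(k+1)=x_i(k)-(1-\beta_i)\xi_i(k)x_i(k)+\alpha_iS(k),\qquad S(k)=\sum_j(1-\beta_j)\xi_j(k)x_j(k).
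\end{equation}
Equivalently, $x(k+1)=A(k)x(k)$ with a column stochastic matrix $A(k)$, which is positive if all agents respond.

Initial data are deterministic, and $\cF_k$ is generated by $\xi(0),\dots,\xi(k-1)$. Given $\cF_k$, the $\xi_i(k)$ are independent with means $p_i(k)$. Dividing \eqref{eq:aimd} by $\alpha_i$ gives the \emph{balance identity}
\begin{equation}\label{eq:bal}
\boxed{\;c_i\,p_i(k)\,x_i(k)=S(k)-\frac{x_i(k+1)-x_i(k)}{\alpha_i}-m_i(k)\;}
\end{equation}
where $m_i(k)=c_i(\xi_i(k)-p_i(k))x_i(k)$. Note that $|m_i(k)|\le c$ and $\E[m_i(k)\mid\cF_k]=0$.

\subsection{Some facts on martingales}
We use the inequalities of Doob and Azuma--Hoeffding, the conditional Borel--Cantelli lemma, the strong law for bounded martingale differences, and the following three results.
\begin{enumerate}
\item[(P1)] \cite{RS} Let $W_k,U_k,U_k'\ge0$ be adapted, with $\E[W_{k+1}\mid\cF_k]\le W_k-U_k+U_k'$ and $\sum U_k'<\infty$ almost surely. Then, almost surely, $W_k$ has a finite limit and $\sum U_k<\infty$.
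\item[(P2)] \cite[Chapter~3]{HH} For each $k$ let $(X_{k,j})_j$ be martingale differences bounded by a constant $\varepsilon_k$, where $\varepsilon_k\to0$. If the sums of their conditional variances tend in probability to a constant $\sigma^2$, then $\sum_jX_{k,j}\Rightarrow N(0,\sigma^2)$.
\item[(P3)] \cite{St} Let $X_j$ be martingale differences bounded by constants $K_j$, and let $s_k^2$ be the sum of the first $k$ conditional variances. Suppose that $s_k\to\infty$ and $K_k\sqrt{\log\log s_k^2}/s_k\to0$ almost surely. Then $\limsup_k\sum_{j\le k}X_j/\sqrt{2s_k^2\log\log s_k^2}=1$ almost surely.
\end{enumerate}

\section{AIMD Based Optimization Algorithms}\label{sec:alg}

We describe a problem by its marginal costs. Given nondecreasing functions $g_i:[0,1]\to[0,\infty)$, let
\[
F(w)=\sum_{i=1}^n\int_0^{w_i}g_i(r)\,dr,\qquad X^*=\operatorname*{argmin}_{w\in\Sigma}F(w).
\]

\begin{lemma}\label{l:opt}
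There is a $\mu\ge0$ such that, with $a_i=|\{g_i<\mu\}|$, $b_i=|\{g_i\le\mu\}|$ and $J_i=[a_i,b_i]$,
\[
X^*=\{w\in\Sigma: w_i\in J_i\text{ for all }i\}.
\]
Moreover, $\mu=0$ if and only if $\min F=0$. For $x^*\in X^*$ the function $\varphi_i(r)=(r-x_i^*)(g_i(r)-\mu)$ is nonnegative, and it is bounded away from zero on compact subsets of $[0,1]\setminus J_i$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least $t\ge0$ with $\sum_i|\{g_i\le t\}|\ge1$; the sum is right continuous in $t$. Thus $\mu=0$ exactly when $\min F=0$. Also $\sum a_i\le1\le\sum b_i$, so some $x^*\in\Sigma$ has $x_i^*\in J_i$ for all $i$. We have $g_i<\mu$ on $[0,a_i)$, $g_i=\mu$ on $(a_i,b_i)$, and $g_i>\mu$ on $(b_i,1]$. For $w\in\Sigma$ it follows that
\[
F(w)-F(x^*)=\sum_i\int_{x_i^*}^{w_i}(g_i(r)-\mu)\,dr,
\]
where the $i$th term is nonnegative and vanishes exactly when $w_i\in J_i$. The claims on $\varphi_i$ follow from the same sign pattern and monotonicity.
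\end{proof}

We call the problem \emph{degenerate} if $\min F=0$ and $X^*$ has more than one point.

Let $\bar x_i$ be the average kept by agent $i$. We consider two rules for the response at event $k$.

\medskip\noindent
\textbf{Fixed rule.} Agent $i$ uses $p_i(k)=\lambda_i(\bar x_i)$, where $\lambda_i:[0,1]\to[0,1]$ is any function for which
\begin{equation}\label{eq:M}
g_i(r):=c_i\,r\lambda_i(r)\quad\text{is nondecreasing.}\tag{M}
\end{equation}
This is the rule of \cite{W}, and (M) just says that the associated cost is convex.

\medskip\noindent
\textbf{Vanishing rule.} Fix $\gamma\in(0,1)$ and nondecreasing functions $g_i:[0,1]\to[1,2]$. Agent $i$ uses
\begin{equation}\label{eq:van}
p_i(k)=\min\Bigl\{1,\ \Gamma_k\frac{g_i(\bar x_i)}{c_i\bar x_i}\Bigr\},\qquad \Gamma_k=(k+1)^{-\gamma},
\end{equation}
with $p_i(k)=1$ if $\bar x_i=0$. The only additional requirement is that the agents count the capacity signals.

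\medskip
Consider a fixed rule with $\lambda_i>0$ on $(0,1]$ for all $i$. Then $\mu>0$, and $g_i(r)\le c_ir$ gives $a_i>0$. Hence $X^*\subset\ri\Sigma$. Such a rule cannot represent a problem with a boundary solution, and this is the reason for introducing \eqref{eq:van}.

\section{Convergence Analysis}\label{sec:conv}

\subsection{Finite Averaging}

Suppose that the agents apply the fixed rule to
\[
\bar x_T(k)=\frac1T\sum_{j=0}^{T-1}x(k-j).
\]
The window $(x(k),\dots,x(k-T+1))$ is then a homogeneous Markov chain on $\Sigma^T$. For Lipschitz $\lambda_i$ satisfying (A1)--(A3), it is shown in \cite{W} that this chain has a unique invariant measure $\pi^T$. The authors conjecture that $\pi^T$ tends to the Dirac measure at the optimum as $T\to\infty$. This has to be read as a statement about the law of $\bar x_T$, since $x(k)$ itself keeps making jumps of order one.

\begin{theorem}[Concentration]\label{t:window}
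Assume \eqref{eq:M} and that $\lambda_i>0$ on $(0,1]$ for all $i$. Let $\delta>0$.
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$ there are integers $L,T_0$ such that, for $T\ge T_0$ and every initial window,
\[
\frac1{LT}\sum_{k=0}^{LT-1}\Prob\bigl(\dist(\bar x_T(k),X^*)>\delta\bigr)\le\varepsilon .
\]
In particular, any invariant measures $\pi^T$ satisfy $\pi^T(\dist(\bar x_T,X^*)>\delta)\to0$ as $T\to\infty$.
\item If the $\lambda_i$ are also continuous on $(0,1]$, there are $L,T_0,\kappa>0$ such that, for every initial window,
\[
\Prob\bigl(\dist(\bar x_T(k),X^*)>\delta\bigr)\le e^{-\kappa T}\qquad\text{for all }T\ge T_0,\ k\ge LT .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (A2) alone implies the hypotheses of (i), so the conjecture holds. The exponential order in (ii) cannot be improved. If the $\lambda_i$ take values in a compact subset of $(0,1)$, then with probability at least $e^{-CT}$ only agent $1$ responds at $T$ consecutive events. This makes its average $O(1/T)$.
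\end{remark}

\subsection{Long-Term Averaging}

Now let $x(0),\bar x(0)\in\Sigma$ be arbitrary, and let the agents use
\begin{equation}\label{eq:avg}
\bar x(k)=\frac{k\,\bar x(k-1)+x(k)}{k+1},\qquad k\ge1 .
\end{equation}
If $\bar x(0)=x(0)$, this is the mean of $x(0),\dots,x(k)$.

\begin{theorem}[Convergence]\label{t:main}
Under the fixed rule or the vanishing rule, and for every initial condition,
\[
\dist(\bar x(k),X^*)\to0\qquad\text{almost surely.}
\]
Unless the problem is degenerate, $\bar x(k)$ converges almost surely to a, possibly random, point of $X^*$.
\end{theorem}

In particular, the main theorem of \cite{W} holds without (A1) and (A3). The exception for degenerate problems is necessary; see Section~\ref{sec:ex}.

\begin{corollary}[All convex costs]\label{c:all}
Let $f_i:[0,1]\to\R\cup\{+\infty\}$ be convex, lower semicontinuous, and finite on $(0,1)$, with right derivative $f_i'$. Use the vanishing rule with
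\[
g_i(r)=\tfrac32+\tfrac1\pi\arctan f_i'(r)\quad(0<r<1),\qquad g_i(0)=1,\quad g_i(1)=2 .
\]
Then $\bar x(k)$ converges almost surely to a solution of \eqref{eq:num}.
\end{corollary}

\begin{proof}
We have $1<g_i<2$ on $(0,1)$ and $\sum a_i\le1\le\sum b_i$, so $1<\mu<2$. Put $\mu'=\tan(\pi(\mu-\frac32))$. The functions $f_i'-\mu'$ and $g_i-\mu$ have the same sign on $(0,1)$. Hence $J_i$ is the set of minimizers of $f_i(r)-\mu'r$. Since $X^*=\Sigma\cap\prod_iJ_i$ is nonempty, it is the solution set of \eqref{eq:num}. The problem is not degenerate, so Theorem~\ref{t:main} applies.
\end{proof}

This rule needs no constant that is tuned to the costs of the other agents.

We turn to the speed of convergence under the fixed rule. Let $x^*\in X^*\cap\ri\Sigma$. Suppose that each $\lambda_i$ is $C^2$ near $x_i^*$ and that $\lambda_i^*:=\lambda_i(x_i^*)\in(0,1)$. Then $g_i(x_i^*)=\mu>0$. Define the elasticities of the marginal costs and an inner product by
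\[
\eta_i=\frac{x_i^*g_i'(x_i^*)}{\mu},\qquad \langle v,v'\rangle_*=\sum_i\frac{v_iv_i'}{x_i^*}.
\]
Choose a $\langle\cdot,\cdot\rangle_*$-orthonormal basis $v_1,\dots,v_{n-1}$ of $V$ that diagonalizes the form $v\mapsto\sum_i\eta_iv_i^2/x_i^*$. Let $\theta_1\le\dots\le\theta_{n-1}$ be the eigenvalues, and write $[a]_\nu=\langle v_\nu,a\rangle_*$. The condition $\theta_1>0$ is the usual second order condition, and it implies $X^*=\{x^*\}$.

Let $A$ be the random AIMD matrix for independent responses with probabilities $\lambda_i^*$. The matrix $\E[A\otimes A]$ is positive and column stochastic. By the Perron--Frobenius theorem there is a unique $M$ with $M=\E[AMA^\top]$ and $e^\top Me=1$, and its entries are positive. Define the positive definite matrix
\[
Q_{\nu\nu'}=\sum_i\frac{1-\lambda_i^*}{\lambda_i^*}\,\frac{M_{ii}}{(x_i^*)^2}\,v_{\nu,i}\,v_{\nu',i}.
\]

\begin{theorem}[Exact rate]\label{t:rate}
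In this situation let $\theta_1>0$ and $u(k)=\bar x(k)-x^*$.
\begin{enumerate}[(i)]
\item If $\theta_1>\frac12$, then $(\sqrt k\,[u(k)]_\nu)_\nu$ converges in law to a centered normal vector with covariances $Q_{\nu\nu'}/(\theta_\nu+\theta_{\nu'}-1)$. Moreover,
\[
\limsup_{k\to\infty}\sqrt{\frac{k}{2\log\log k}}\;[u(k)]_\nu=\sqrt{\frac{Q_{\nu\nu}}{2\theta_\nu-1}}\qquad\text{almost surely.}
\]
\item If $\theta_1=\frac12$, then $(\sqrt{k/\log k}\,[u(k)]_\nu)_\nu$ converges in law to a centered normal vector. Its covariances are $Q_{\nu\nu'}$ if $\theta_\nu=\theta_{\nu'}=\frac12$, and $0$ otherwise.
\item If $\theta_1<\frac12$, then $k^{\theta_1}u(k)$ converges almost surely, and the limit is almost surely nonzero.
\end{enumerate}
\end{theorem}

\subsection{Several Resources}

Following \cite{AWY}, consider resources $q=1,\dots,d$. Each has its own parameters $c_i^q$, its own state $x^q\in\Sigma$, and its own average $\bar x^q$, taken over its own capacity events. At step $k$ one resource $q$, determined by $\cF_k$, has an event. The agents respond with probabilities $\lambda_i^q(\bar x(k))$, where $\bar x(k)\in\Sigma^d$, and only $x^q$ and $\bar x^q$ are updated. We assume that no resource is starved of events:
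\begin{enumerate}
\item[(S)] Almost surely there is a $\kappa>0$ such that, for every $h\in(0,1)$ and all large $k$, each resource has at least $\kappa hk$ events among the steps $k\le j<(1+h)k$.
\end{enumerate}

\begin{theorem}[Coupled resources]\label{t:multi}
Assume (S). Let the $\lambda_i^q:\Sigma^d\to[0,1]$ be continuous, and suppose that
\[
c_i^q\,w_i^q\,\lambda_i^q(w)=\Gamma^q\,\frac{\partial F}{\partial w_i^q}(w),\qquad w\in\Sigma^d,
\]
for constants $\Gamma^q>0$ and a convex $C^1$ function $F$ on $[0,1]^{nd}$. Then $F(\bar x(k))\to\min_{\Sigma^d}F$ almost surely.
\end{theorem}

\begin{remark}
Condition (S) is trivial for $d=1$. It also holds in the setting of \cite{AWY}, where events are ordered by real time and the probabilities are bounded below. There the time between two events of a resource is proportional to the quantity $S\le1$ in \eqref{eq:aimd}, whose conditional mean is bounded below. By the strong law, the busiest resource uses up a time of order $hk$ during the steps in (S). In that time every other resource has at least of order $hk$ events.
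\end{remark}

\section{Related Works}\label{sec:rel}

The matrix model \eqref{eq:aimd} and its theory for constant probabilities are developed in \cite{SWL,CKSW}. The known formula for the mean allocation in that case is the expectation of \eqref{eq:bal}. The optimization algorithm, both averaging schemes and the finite-window conjecture are due to \cite{W}. Their convergence proof freezes the probabilities on short intervals and uses the Hilbert metric.

The closest later work is that of Alam, Wirth and Yu \cite{AWY}. They extend the convergence theorem to several resources, assuming continuous probabilities, a positive lower bound on them, and a strictly convex potential. Theorem~\ref{t:multi} removes the lower bound and the strictness, given (S). For one resource with separable costs, Theorem~\ref{t:main} removes continuity as well. For several resources and a fixed window length, unique ergodicity is studied in \cite{AWYS,Fe}. Near-optimality for long windows is also anticipated in \cite{AWYS}, but we know of no earlier proof.

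Several of our tools are classical. Relative entropy is the standard Lyapunov function for replicator dynamics \cite{HS}. The theorem of Robbins and Siegmund has been applied to running averages of allocations in a different sharing model in \cite{GIT}. Our summation by parts plays the role of the Poisson equation in stochastic approximation with Markov noise \cite{BMP}. That theory has been extended to discontinuous update functions \cite{FMSV}, whereas here it is the transition law that may be discontinuous and may fail to mix.

The three regimes of Theorem~\ref{t:rate} are the familiar ones for stochastic approximation; see \cite{Zh}, and \cite{Fo} for central limit theorems with Markov noise. Our part is the reduction of AIMD to this form, the constants, and the proof that the limit in (iii) does not vanish. The delay system behind Theorem~\ref{t:window} is a vector relative of the scalar equation of Cooke and Yorke \cite{CY}. Our functional for it is suggested by the entropic potentials of logit dynamics \cite{HSa}.

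\section{Examples}\label{sec:ex}

\textbf{Power costs.} Let $\alpha_i=1/n$, $\beta_i=\beta$ and $\lambda_i(r)=\min\{1,\lambda(nr)^{\eta-1}\}$, with $0<\lambda<1$ and $\eta>0$. Near the optimum $x^*=e/n$ the costs are multiples of $r^{1+\eta}$, up to a constant, and all $\theta_\nu$ equal $\eta$. For $\eta>1$ condition (A3) fails, yet the error is of order $k^{-1/2}$ in law. For $\eta<\frac12$ it is almost surely of exact order $k^{-\eta}$. Hence no polynomial rate holds for all strictly convex problems, even under (A1)--(A3).

\medskip\noindent
\textbf{A degenerate problem without a limit.} Let $n=2$, $\alpha_i=\frac12$ and $\beta_i=0.04$. Let $\lambda_i(r)=1$ for $r>0.51$ and $\lambda_i(r)=0$ otherwise, so that $X^*=\{0.49\le w_1\le0.51\}$. Start at $x(0)=\bar x(0)=(0.9,0.1)$. At most one agent responds at a time, and a response multiplies its allocation by $0.52$. Agent $i$ responds exactly when $E_i(k)=\sum_{j\le k}(x_i(j)-0.51)$ is positive.

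Suppose that a run of responses of agent $i$ begins at time $k$ with $s=x_i(k)\le0.9$. Then $0<E_i(k)\le s-0.51$. A third response requires $s(1+0.52+0.52^2)>1.53$, and hence $s>0.85$. A fourth requires $s(1+0.52+0.52^2+0.52^3)>2.04$, which is impossible. So all values of $x_i$ produced in the run lie in $[0.1,0.47]$. By induction, $x_1(k)\in[0.1,0.47]\cup[0.53,0.9]$ for all $k$.

If $\bar x(k)$ converged, at most one agent would respond at late times. Then $x_1(k)$ would eventually be monotone and would converge to $\lim\bar x_1(k)$, which lies in $[0.49,0.51]$ by Theorem~\ref{t:main}. This is a contradiction.

\section{Conclusions}

For a single resource, convexity is all that AIMD with long-term averaging needs, and a vanishing gain extends the method to every separable convex problem. Long finite windows give the same allocation with high probability. We have not determined the rate under the vanishing rule. We also do not know whether positivity can be dropped from Theorem~\ref{t:window}, or continuity from Theorem~\ref{t:multi}.

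\appendix
\section*{Appendix}

\section{Preamble to the Proofs}

Every proof starts from \eqref{eq:bal}. On its right side, $S(k)$ is common to all agents and disappears when tested against a vector in $V$. The second term telescopes, and the third is a martingale difference.

In Appendix~\ref{app:det} we average \eqref{eq:bal} over stretches of length proportional to $T$, which leads to a deterministic delay system. In Appendix~\ref{app:main} we test it against $\bar x(k)-x^*$, a vector that varies slowly however irregular the $\lambda_i$ are. In Appendix~\ref{app:rate} we linearize it, and in Appendix~\ref{app:multi} we average it over short blocks. Appendix~\ref{app:main} is independent of the others.

We write $\ell_i=c_i\lambda_i$, so that $g_i(r)=r\ell_i(r)$ under the fixed rule. For long-term averages we write $y(k)=\bar x(k)$ and use \eqref{eq:avg} in the form
\begin{equation}\label{eq:step}
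y(k)-y(k-1)=\frac{x(k)-y(k)}{k}.
\end{equation}

\section{The Deterministic Delay System}\label{app:det}

Assume the hypotheses of Theorem~\ref{t:window}. Then $\mu>0$ and $X^*\subset\ri\Sigma$. Let $\ell_i^-$ and $\ell_i^+$ be the lower and upper semicontinuous envelopes of $\ell_i$. They are at most $c$, and they are bounded away from zero on compact subsets of $(0,1]$. On $(0,1)$ we have $r\ell_i^\pm(r)=g_i(r\pm)$, so they differ at only countably many points.

A \emph{solution on $[0,L]$} is a pair of measurable functions $x:[-1,L]\to\Sigma$ and $\Theta:[0,L]\to[0,\infty)$ such that, for all $i$ and almost all $t\in[0,L]$,
\begin{equation}\label{eq:fluid}
\ell_i^-(y_i(t))\,x_i(t)\le\Theta(t)\le\ell_i^+(y_i(t))\,x_i(t),\qquad y(t):=\int_{t-1}^tx(s)\,ds .
\end{equation}

\begin{lemma}\label{l:fluid}
For every $\delta>0$ there is an $N$ such that, for all $L$ and all solutions,
\[
|\{t\in[0,L]:\dist(y(t),X^*)>\delta\}|\le N .
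\]
If the $\lambda_i$ are continuous on $(0,1]$, then $N$ can be chosen so that $\dist(y(t),X^*)\le\delta$ for all $t\in[N,L]$.
\end{lemma}

\begin{proof}
All constants below are independent of $L$ and of the solution.

\textbf{Step 1: Distance from the boundary.} Let $t\ge1$, and pick $j$ with $y_j(t)\ge1/n$. Choose $s\in[t-1,t]$ with $\int_{t-1}^sx_j=1/(2n)$. Then $y_j\ge1/(2n)$ on $[s,t]$ and $\int_s^tx_j\ge1/(2n)$. By \eqref{eq:fluid}, $\int_{t-1}^t\Theta$ is at least a positive constant. Since $\Theta\le cx_i$, the same is true of every $y_i(t)$. Thus, for $t\ge1$, $y(t)$ stays in a fixed compact set $\Sigma_0\subset\ri\Sigma$, which we take to contain $X^*$. By \eqref{eq:fluid} again, $\Theta(t)>0$ and $x(t)\in\ri\Sigma$ for almost all $t\ge1$.

\textbf{Step 2: A Lyapunov functional.} Fix $x^*\in X^*$ and put
\[
G(w)=\sum_i\int_{x_i^*}^{w_i}\log\frac{g_i(r)}{\mu}\,dr,\qquad
\cL(t)=G(y(t))+\int_{t-1}^tD\bigl(x(s)\,\|\,y(t)\bigr)\,ds .
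\]
As in Lemma~\ref{l:opt}, $G$ is nonnegative and continuous on $\Sigma_0$, and it vanishes exactly on $X^*$. Hence $0\le\cL\le C$ on $[1,L]$. With $H(t)=\sum_ix_i(t)\log x_i(t)$ we have
\[
\cL(t)=\sum_i\int_{x_i^*}^{y_i(t)}\log\ell_i(r)\,dr+\int_{t-1}^tH(s)\,ds+\text{const},
\]
which is a Lipschitz function of $t$.

The derivative of the $i$th integral equals $\log(\Theta/x_i)\,\dot y_i$ almost everywhere. Where $y_i(t)$ is a point of continuity of $\ell_i$, this follows from \eqref{eq:fluid}. On the preimage of the countably many other points, $\dot y_i=0$ almost everywhere, and both expressions vanish. Since $\dot y(t)=x(t)-x(t-1)\in V$, we obtain
\begin{align*}
\dot\cL(t)&=-\sum_i\bigl(x_i(t)-x_i(t-1)\bigr)\log x_i(t)+H(t)-H(t-1)\\
&=-D\bigl(x(t-1)\,\|\,x(t)\bigr)\le-\tfrac12\|\dot y(t)\|^2 .
\end{align*}
So $\cL$ is nonincreasing on $[1,L]$, and $\omega(t)=\int_{t-1}^t\|\dot y\|^2$ satisfies $\int_2^L\omega\le C_0$ for a constant $C_0$.

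\textbf{Step 3: Slow motion forces optimality.} We claim that there is an $\varepsilon>0$ such that $t\ge2$ and $\omega(t)\le\varepsilon$ imply $\dist(y(t),X^*)\le\delta$. Otherwise there is a sequence of solutions and times along which
\[
\omega(t)\to0,\qquad y(t)\to z\in\Sigma_0\setminus X^*,\qquad \int_{t-1}^t\Theta\to\bar\Theta .
\]
On $[t-1,t]$ the function $y$ is within $\sqrt{\omega(t)}$ of $y(t)$. Integrating \eqref{eq:fluid} over this interval and using semicontinuity gives $g_i(z_i-)\le\bar\Theta\le g_i(z_i+)$ for all $i$. By convexity, $F(w)-F(z)\ge\bar\Theta\sum_i(w_i-z_i)=0$ for all $w\in\Sigma$. This contradicts $z\notin X^*$. The first assertion follows with $N=2+C_0/\varepsilon$.

\textbf{Step 4: The continuous case.} Now $x(s)=P(y(s))$ for almost all $s\ge1$, where
\[
P_i(w)=\frac{\ell_i(w_i)^{-1}}{\sum_j\ell_j(w_j)^{-1}} .
\]
The map $P$ is continuous on $\Sigma_0$ and fixes every point of $X^*$. If $t\ge2$ and $\omega(t)$ is small, then by Step~3 both $y$ and $x$ are uniformly close to a single point of $X^*$ on $[t-1,t]$. Hence $\cL(t)$ is small. For every $\varepsilon>0$, a time with $\omega(t)\le\varepsilon$ occurs in $[2,3+C_0/\varepsilon]$, provided that $L\ge3+C_0/\varepsilon$. At all later times $t'$ we have $G(y(t'))\le\cL(t')\le\cL(t)$. For small $\varepsilon$ this forces $\dist(y(t'),X^*)\le\delta$.
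\end{proof}

For an integer $L$ put $Z_T=T^{-1}\max_{k\le LT}\|\sum_{j<k}m(j)\|$.

\begin{lemma}\label{l:limit}
Consider a sequence of sample paths, with arbitrary initial windows, along which $T\to\infty$ and $Z_T\to0$. Along a subsequence, $t\mapsto\bar x_T(\lfloor tT\rfloor)$ converges uniformly on $[0,L]$ to the function $y$ of a solution.
\end{lemma}

\begin{proof}
Define $x(-T)\in\Sigma$ arbitrarily. Along a subsequence, the bounded functions $x(\lfloor tT\rfloor)$ and $S(\lfloor tT\rfloor)$ have weak$^*$ limits $x$ and $\Theta$ in $L^\infty$. The window averages then converge uniformly to $y(t)=\int_{t-1}^tx$.

Let $I\subset[0,L]$ be an interval. Sum \eqref{eq:bal} over those $k$ with $k/T\in I$, and divide by $T$. The last two terms tend to zero. Since the allocations are nonnegative, every neighborhood $J$ of $y_i(I)$ in $[0,1]$ satisfies
\[
\inf_J\ell_i\int_Ix_i\le\int_I\Theta\le\sup_J\ell_i\int_Ix_i .
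\]
Shrinking $I$ to a common Lebesgue point $t$ of $x$ and $\Theta$, and $J$ to $y_i(t)$, gives \eqref{eq:fluid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:window}]
Take $N$ from Lemma~\ref{l:fluid} for $\delta/2$, and let $L\ge N$ be an integer. There are $\varepsilon'>0$ and $T_0$ such that every path with $T\ge T_0$ and $Z_T\le\varepsilon'$ has these properties:
\begin{itemize}
\item $\dist(\bar x_T(k),X^*)>\delta$ for at most $(N+1)T$ indices $k<LT$;
\item in the continuous case, $\dist(\bar x_T(LT),X^*)\le\delta$.
\end{itemize}
Indeed, if no such $\varepsilon'$ and $T_0$ existed, Lemma~\ref{l:limit} would produce a solution that violates Lemma~\ref{l:fluid}.

By the maximal Azuma--Hoeffding inequality, $\Prob(Z_T>\varepsilon')\le2ne^{-\kappa'T}$, where $\kappa'>0$ does not depend on $T$ or the initial window. The mean in (i) is therefore at most $(N+1)/L+2ne^{-\kappa'T}$. Choosing $L$ and then $T_0$ large proves (i), and integration against $\pi^T$ gives its last assertion. For (ii), restart the chain at time $k-LT$.
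\end{proof}

\section{Proof of the Main Result}\label{app:main}

We prove Theorem~\ref{t:main} for both rules at once. For the fixed rule put $\Gamma_k=1$ and $\delta_k=0$. For the vanishing rule put $\delta_k=2\Gamma_k/\min_ic_i$. In both cases
\begin{equation}\label{eq:eff}
\tilde g_i(k):=\frac{c_i\,p_i(k)\,y_i(k)}{\Gamma_k}\in[0,g_i(y_i(k))],\qquad \tilde g_i(k)=g_i(y_i(k))\ \text{ if }y_i(k)\ge\delta_k .
\end{equation}

\textbf{Step 1: Leaving the boundary.} Let $\tau$ be the first $k\ge1$ with $y(k)\in\ri\Sigma$. From then on $y$ remains in $\ri\Sigma$. If $S(k)>0$, then $\tau\le k+1$. So on $\{\tau=\infty\}$ we have $x(k)\equiv x(0)$ and $y(k)\to x(0)$, and no agent with $x_i(0)>0$ ever responds. By the conditional Borel--Cantelli lemma, $\sum_kp_i(k)<\infty$ for these agents, almost surely on this event.

For the vanishing rule this is impossible. For the fixed rule it forces $g_i=0$ on $[0,x_i(0))$ for all $i$. Then $F(x(0))=0$, so $x(0)\in X^*$ and the theorem holds on this event. We may therefore condition on a finite value of $\tau$ and consider only $k>\tau$.

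\medskip
\textbf{Step 2: An almost supermartingale.} Fix $x^*\in X^*$, and put $u(k)=y(k)-x^*\in V$ and $D_k=D(x^*\|y(k))$. Quantities without a time argument are taken at time $k$. From $\log t\le t-1$, \eqref{eq:step} and $\sum_ix_i=\sum_ix_i^*$ we get
\begin{equation}\label{eq:ent}
D_k-D_{k-1}=\sum_ix_i^*\log\frac{y_i(k-1)}{y_i(k)}\le\frac1k\sum_ix_i^*\,\frac{y_i-x_i}{y_i}=\frac1k\sum_iu_i\,\frac{x_i}{y_i}.
\end{equation}
Let $\langle v,v'\rangle_\alpha=\sum_iv_iv_i'/\alpha_i$ and $\varepsilon_k=1/(k\Gamma_k)$. The $\varepsilon_k$ decrease to zero, and $\sum\varepsilon_k/k<\infty$. Multiply \eqref{eq:bal} by $u_i$ and sum over $i$. As $u\in V$, the term $S(k)$ drops out, and
\begin{equation}\label{eq:test}
\varepsilon_k\,\E\bigl[\langle u(k),x(k+1)-x(k)\rangle_\alpha\mid\cF_k\bigr]=-\frac1k\sum_iu_i\,\tilde g_i\,\frac{x_i}{y_i}.
\end{equation}
Define
\[
W_k=\mu D_{k-1}+\varepsilon_k\langle u(k),x(k)\rangle_\alpha+\varepsilon_1/\min_i\alpha_i\ \ge0 .
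\]
Its increment is
\begin{align*}
W_{k+1}-W_k={}&\mu(D_k-D_{k-1})+\varepsilon_k\langle u(k),x(k+1)-x(k)\rangle_\alpha\\
&+\langle\varepsilon_{k+1}u(k+1)-\varepsilon_ku(k),\,x(k+1)\rangle_\alpha .
\end{align*}
The last term is at most $\varepsilon_k'=(\varepsilon_k-\varepsilon_{k+1}+\varepsilon_k/k)/\min_i\alpha_i$, which is summable. With \eqref{eq:ent} and \eqref{eq:test} we arrive at
\begin{equation}\label{eq:key}
\E[W_{k+1}\mid\cF_k]\le W_k-\frac1k\sum_i(y_i-x_i^*)(\tilde g_i-\mu)\frac{x_i}{y_i}+\varepsilon_k' .
\end{equation}

If $y_i\ge\delta_k$, then $(y_i-x_i^*)(\tilde g_i-\mu)=\varphi_i(y_i)\ge0$. If $y_i<\delta_k$, this product is at least $-\mu y_i$. Indeed, for $y_i<x_i^*$ it is nonnegative because $\tilde g_i\le g_i(y_i)\le\mu$, and for $y_i\ge x_i^*$ we use $\tilde g_i\ge0$.

The terms with $y_i<\delta_k$ are summable along every path. To see this, let $k'$ be the last index in $[2^j,2^{j+1})$ with $y_i(k')<\delta_{k'}$, if there is one. Since $\sum_{k=1}^{k'}x_i(k)\le(k'+1)y_i(k')$,
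\[
\sum_{2^j\le k<2^{j+1}}\frac{x_i(k)}k\,\mathbf 1\{y_i(k)<\delta_k\}\le2\delta_{2^j},
\]
and the right side is summable in $j$. So (P1) applies to \eqref{eq:key}. Almost surely,
\begin{equation}\label{eq:out}
\mu D_k\text{ has a finite limit},\qquad \sum_k\frac{x_i(k)}{k}\,\frac{\varphi_i(y_i(k))}{y_i(k)}\,\mathbf 1\{y_i(k)\ge\delta_k\}<\infty\quad\text{for all }i.
\end{equation}

\textbf{Step 3: All limit points are optimal.} Fix a path satisfying \eqref{eq:out}. Suppose that $y_i(k)$ has a limit point $r\notin J_i$. If $r=0$, then $a_i>0$, so $\mu>0$ and $x_i^*>0$. This contradicts the boundedness of $D_k$.

So $r>0$. Choose $\delta>0$ such that $K=[r-2\delta,r+2\delta]\cap[0,1]$ avoids $0$ and $J_i$. Lemma~\ref{l:opt} and \eqref{eq:out} give
\begin{equation}\label{eq:occ}
\sum_k\frac{x_i(k)}k\,\mathbf 1\{y_i(k)\in K\}<\infty .
\end{equation}
Let $\chi$ be the projection of $\R$ onto $[r-\delta,r+\delta]$. For $k>1/\delta$, \eqref{eq:step} shows that
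\[
\chi(y_i(k))-\chi(y_i(k-1))\le\frac{x_i(k)}k\,\mathbf 1\{y_i(k)\in K\}.
\]
The bounded sequence $\chi(y_i(k))$ thus has summable upward steps, and so it converges. Its limit must be $r$, whence $y_i(k)\to r$. Now \eqref{eq:occ} yields $\sum_kx_i(k)/k<\infty$. But $x_i(k)/k=y_i(k)-y_i(k-1)+y_i(k)/k$, and the sum of these terms diverges because $r>0$. This contradiction and Lemma~\ref{l:opt} prove that $\dist(y(k),X^*)\to0$.

\medskip
\textbf{Step 4: Convergence to a point.} If $X^*$ is a single point, we are done. Otherwise $\mu>0$, since the problem is not degenerate. Choose a countable dense subset of the convex set $X^*$ that contains a point of maximal support $I$. Almost surely, $D(z\|y(k))$ has a finite limit for every $z$ in this subset. In particular, the $y_i(k)$ with $i\in I$ are bounded away from zero.

The functions $z\mapsto D(z\|y(k))$ are therefore equicontinuous on $X^*$, and they converge for every $z\in X^*$. Take for $z$ a limit point of $y(k)$. Then the limit of $D(z\|y(k))$ is zero, and $y(k)\to z$ by Pinsker's inequality.\qed

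\section{Proof of the Rate of Convergence}\label{app:rate}

We prove Theorem~\ref{t:rate}. By Theorem~\ref{t:main}, $u(k)\to0$ almost surely. Put $\ell_i^*=\ell_i(x_i^*)=\mu/x_i^*$, $\Pi=I-x^*e^\top$ and $B=\Pi\diag(\eta_i)$. The matrix $\Pi$ is the $\langle\cdot,\cdot\rangle_*$-orthogonal projection onto $V$, so $Bv_\nu=\theta_\nu v_\nu$.

\medskip
\textbf{Step 1: A linear recursion.} Define maps from $\Sigma$ to $V$ by
\[
\Phi(w)=\Pi\Bigl(\frac1{\ell_i^*}\int_{x_i^*}^{w_i}\ell_i(r)\,dr\Bigr)_i,\qquad
\Psi(w)=\Pi\Bigl(\frac{g_i(w_i)}{\ell_i^*}\Bigr)_i,\qquad R=\Psi-B\Phi .
\]
Near $x^*$ the maps $\Phi$ and $\Psi$ are $C^2$. They vanish at $x^*$, and their derivatives there act on $V$ as $I$ and $B$. Hence, on a small ball $U\subset\Sigma$ around $x^*$, the map $\Phi$ is bi-Lipschitz and
\begin{equation}\label{eq:R}
R(x^*)=0,\qquad\|R(w)-R(w')\|\le C\bigl(\|w-x^*\|+\|w'-x^*\|\bigr)\|w-w'\| .
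\end{equation}
Suppose that $y(k-1),y(k)\in U$. By \eqref{eq:step},
\[
\Pi\Bigl(\frac{\ell_i(y_i(k))\,x_i(k)}{\ell_i^*}\Bigr)_i=\Psi(y(k))+k\bigl(\Phi(y(k))-\Phi(y(k-1))\bigr)+O(1/k).
\]
Divide \eqref{eq:bal} by $\ell_i^*$ and apply $\Pi$. The term $S(k)$ disappears because $\Pi x^*=0$. Put
\[
z(k)=\Phi(y(k-1))+\frac1k\,\Pi\Bigl(\frac{x_i(k)}{\alpha_i\ell_i^*}\Bigr)_i,\qquad \zeta(k)=-\Pi\Bigl(\frac{m_i(k)}{\ell_i^*}\Bigr)_i .
\]
Then
\begin{gather}
z(k)=\Phi(y(k))+O(1/k)=u(k)+O(\|u(k)\|^2+1/k),\label{eq:zu}\\
z(k+1)=z(k)+\tfrac1k\bigl(-Bz(k)+\zeta(k)-R(y(k))+O(1/k)\bigr).\notag
\end{gather}
Multiply the $\nu$th coordinate by $(k+1)^{\theta_\nu}$ and sum. If $y(j)\in U$ for all $j\ge K-1$, then for $k\ge K$
\begin{equation}\label{eq:voc}
k^{\theta_\nu}[z(k)]_\nu=K^{\theta_\nu}[z(K)]_\nu+\sum_{j=K}^{k-1}j^{\theta_\nu-1}\bigl[\zeta(j)-R(y(j))+O(1/j)\bigr]_\nu .
\end{equation}
All implied constants so far are deterministic.

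\medskip
\textbf{Step 2: The noise.} The $\zeta(k)$ are bounded martingale differences, with conditional covariances
\[
q_{\nu\nu'}(k):=\E\bigl[[\zeta(k)]_\nu[\zeta(k)]_{\nu'}\mid\cF_k\bigr]=\sum_i\frac{p_i(k)(1-p_i(k))\,x_i(k)^2}{(\lambda_i^*x_i^*)^2}\,v_{\nu,i}\,v_{\nu',i}.
\]
Apply the strong law to the martingale differences of $x(k+1)x(k+1)^\top$, and use $p_i(k)\to\lambda_i^*$. It follows that every limit point $M'$ of $k^{-1}\sum_{j<k}x(j)x(j)^\top$ satisfies $M'=\E[AM'A^\top]$. As $e^\top M'e=1$, we have $M'=M$. So the Ces\`aro means of $q(k)$ tend to $Q$ almost surely. Summation by parts then gives, almost surely,
\begin{equation}\label{eq:var}
\begin{gathered}
k^{-\sigma}\sum_{j=1}^{k-1}j^{\sigma-1}q(j)\to\frac Q\sigma\quad(\sigma>0),\qquad
\frac1{\log k}\sum_{j=1}^{k-1}\frac{q(j)}j\to Q,\\
k^{-\sigma}\sum_{j\ge k}j^{\sigma-1}q(j)\to\frac Q{|\sigma|}\quad(\sigma<0).
\end{gathered}
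\end{equation}

\textbf{Step 3: The remainder.} Let $\rho=\min\{\theta_1,\frac12\}$, and fix $s\in(\rho/2,\rho)$. The series $\sum j^{s-1}\zeta(j)$ converges almost surely. By summation by parts, the noise and the $O(1/j)$ terms in \eqref{eq:voc} contribute $O(k^{-s})$ to $z(k)$. Choose $K$ so large that $\|u(j)\|\le\varepsilon$ for $j\ge K-1$. The term $R$ then contributes at most $C\varepsilon\sum_{j=K}^{k-1}(j/k)^{\theta_1}\|u(j)\|/j$. Hence
\[
k^s\|u(k)\|\le C'+C\varepsilon\max_{K\le j<k}j^s\|u(j)\|,
\]
where $C'$ is random and finite, and $C$ does not depend on $\varepsilon$ or $K$. Taking $C\varepsilon\le\frac12$ shows that $u(k)=O(k^{-s})$. Inserting this into \eqref{eq:zu} and \eqref{eq:voc} gives, almost surely,
\begin{equation}\label{eq:exp}
[u(k)]_\nu=k^{-\theta_\nu}\sum_{j=1}^{k-1}j^{\theta_\nu-1}[\zeta(j)]_\nu+O\bigl(k^{-\theta_\nu}+k^{-2s}\log k\bigr).
\end{equation}

In cases (i) and (ii) we have $2s>\frac12$, so the remainder is negligible. The assertions follow from \eqref{eq:var} with $\sigma=\theta_\nu+\theta_{\nu'}-1$, by (P2) applied to linear combinations of the coordinates, and by (P3).

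In case (iii) we have $2s>\theta_1$. For $\theta_\nu=\theta_1$ the series in \eqref{eq:voc} converges. For $\theta_\nu>\theta_1$, \eqref{eq:exp} and Kronecker's lemma give $k^{\theta_1}[u(k)]_\nu\to0$. So $k^{\theta_1}z(k)$ and $k^{\theta_1}u(k)$ converge almost surely to a common limit $Y$.

\medskip
\textbf{Step 4: The limit in (iii) is nonzero.} Write $\theta=\theta_1<\frac12$, and let $K$ be deterministic. Take a second copy of the process, marked by primes, that agrees with the first up to time $K$ and is conditionally independent of it afterwards. Put $\tilde z=z-z'$ and $\tilde\zeta=\zeta-\zeta'$, so that $\tilde z(K)=0$. Define
\[
Z=\sup_{k>K}\Bigl\|\sum_{j=K}^{k-1}j^{\theta-1}\tilde\zeta(j)\Bigr\|,\qquad
\Omega=\sum_{j\ge K}\frac{\|u(j)\|+\|u'(j)\|}{j},\qquad
\Lambda=\sup_{k\ge K}k^\theta\|\tilde z(k)\| .
\]
Step~3 shows that $\Lambda$ is finite and that $\Omega\to0$ in probability as $K\to\infty$. By Doob's inequality, $\E Z^2=O(K^{2\theta-1})$.

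With probability tending to one, both copies stay in $U$ from time $K-1$ on. On this event, \eqref{eq:R} and \eqref{eq:zu} give
\[
\|R(y(j))-R(y'(j))\|\le C\bigl(\|u(j)\|+\|u'(j)\|\bigr)\bigl(\|\tilde z(j)\|+1/j\bigr).
\]
Subtract the two versions of \eqref{eq:voc}, and sum by parts in the coordinates with $\theta_\nu>\theta$. This yields $\Lambda\le C(Z+\Omega\Lambda+K^{\theta-1})$. Hence $K^{1/2-\theta}\Lambda$ is bounded in probability. Letting $k\to\infty$ in the first coordinate, we find
\[
K^{1/2-\theta}[Y-Y']_1=K^{1/2-\theta}\sum_{j\ge K}j^{\theta-1}[\tilde\zeta(j)]_1+O\bigl(K^{1/2-\theta}\,\Omega\Lambda+K^{-1/2}\bigr).
\]
The error tends to zero in probability. The conditional variances of the two copies add, so by \eqref{eq:var} and (P2) the main term converges in law to $N(0,2Q_{11}/(1-2\theta))$. Since $Q_{11}>0$, we conclude that $\Prob(Y=Y')\to0$. On the other hand,
\[
\Prob(Y=Y')\ge\E\bigl[\Prob(Y=0\mid\cF_K)^2\bigr]\ge\Prob(Y=0)^2 .
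\]
Therefore $\Prob(Y=0)=0$.\qed

\section{Proof for Several Resources}\label{app:multi}

We prove Theorem~\ref{t:multi}. Fix a path on which (S) holds and, for each resource, the sum of the $m^q(j)$ over its events before step $k$ is $o(k)$. Almost all paths have these properties. Constants may depend on the path, but not on $h$ or $k$. Write $F^*=\min_{\Sigma^d}F$.

Let $h\in(0,1)$, let $k$ be large, and put $k'=\lceil(1+h)k\rceil$ and $w=\bar x(k)$. Let $z^q\in\Sigma$ and $\Theta^q$ be the means of $x^q$ and $S^q$ over the events of resource $q$ in $[k,k')$. By (S), every resource has had at least $k/C$ events before step $k$. Hence $\bar x(j)=w+O(h)$ for $k\le j\le k'$, and
\[
\bar x^q(k')=w^q+t_q(z^q-w^q)+O(1/k),\qquad h/C\le t_q\le Ch .
\]
Let $\varepsilon=\varepsilon(h)\ge h$ bound the oscillation of the $\lambda_i^q$ and of $\nabla F$ over these distances $O(h)$. We may take $\varepsilon(h)\to0$ as $h\to0$.

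Write $\ell_i^q=c_i^q\lambda_i^q(w)$, $g_i^q=\ell_i^qw_i^q$ and $E^q=\sum_i\ell_i^q(z_i^q-w_i^q)^2$. Averaging \eqref{eq:bal} over the events of resource $q$ gives $\ell_i^qz_i^q=\Theta^q+O(\varepsilon)$ for large $k$. Since $z^q-w^q\in V$, it follows that
\[
\sum_ig_i^q(z_i^q-w_i^q)=-E^q+O(\varepsilon),\qquad |g_i^q-\Theta^q|\le C\sqrt{E^q}+O(\varepsilon).
\]
The second estimate and convexity imply $F(w)-F^*\le C(\sum_qE^q)^{1/2}+O(\varepsilon)$. The first estimate then gives
\[
F(\bar x(k'))-F(w)=-\sum_q\frac{t_qE^q}{\Gamma^q}+O(h\varepsilon)\le-h\Bigl(\frac{(F(w)-F^*)^2}{C}-C\varepsilon\Bigr).
\]
Thus the step from $k$ to $k'$ lowers $F$ by at least $Ch\varepsilon$ when $(F(w)-F^*)^2\ge2C^2\varepsilon$. Otherwise it raises $F$ by at most $Ch\varepsilon$. Between $k$ and $k'$ the value of $F$ varies by $O(h)$. Iterating, we obtain $\limsup_kF(\bar x(k))-F^*=O(\sqrt{\varepsilon(h)})$. Letting $h\to0$ completes the proof.\qed

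\begin{thebibliography}{99}
\bibitem{AWY} S.~E. Alam, F.~Wirth and J.~Y. Yu. Multi-resource allocation for federated settings: a non-homogeneous Markov chain model. arXiv:2104.12828, 2021.
\bibitem{AWYS} S.~E. Alam, F.~Wirth, J.~Y. Yu and R.~Shorten. The convergence of finite-averaging of AIMD for distributed heterogeneous resource allocations. arXiv:2001.08083, 2020.
\bibitem{BMP} A.~Benveniste, M.~M\'etivier and P.~Priouret. \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.
\bibitem{CY} K.~L. Cooke and J.~A. Yorke. Some equations modelling growth processes and gonorrhea epidemics. \emph{Math. Biosci.} 16, 1973.
\bibitem{CKSW} M.~Corless, C.~King, R.~Shorten and F.~Wirth. \emph{AIMD Dynamics and Distributed Resource Allocation}. SIAM, 2016.
\bibitem{Fe} P.~Ferraro, J.~Y. Yu, R.~Ghosh, S.~E. Alam, J.~Marecek, F.~Wirth and R.~Shorten. On unique ergodicity of coupled AIMD flows. arXiv:2209.13273, 2022.
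\bibitem{Fo} G.~Fort. Central limit theorems for stochastic approximation with controlled Markov chain dynamics. arXiv:1309.3116, 2013.
\bibitem{FMSV} G.~Fort, E.~Moulines, A.~Schreck and M.~Vihola. Convergence of Markovian stochastic approximation with discontinuous dynamics. arXiv:1403.6803, 2014.
\bibitem{GIT} L.~Georgiadis, G.~Iosifidis and L.~Tassiulas. On the efficiency of sharing economy networks. arXiv:1703.09669, 2017.
\bibitem{HH} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HSa} J.~Hofbauer and W.~H. Sandholm. On the global convergence of stochastic fictitious play. \emph{Econometrica} 70, 2002.
\bibitem{HS} J.~Hofbauer and K.~Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.
\bibitem{RS} H.~Robbins and D.~Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, Academic Press, 1971.
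\bibitem{SWL} R.~Shorten, F.~Wirth and D.~Leith. A positive systems model of TCP-like congestion control: asymptotic results. \emph{IEEE/ACM Trans. Networking} 14, 2006.
\bibitem{St} W.~F. Stout. A martingale analogue of Kolmogorov's law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 15, 1970.
\bibitem{W} F.~R. Wirth, S.~St\"udli, J.~Y. Yu, M.~Corless and R.~Shorten. Nonhomogeneous place-dependent Markov chains, unsynchronised AIMD, and optimisation. \emph{J. ACM} 66(4), 2019. arXiv:1404.5064.
\bibitem{Zh} L.-X. Zhang. Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. arXiv:1602.05708, 2016.
\end{thebibliography}

\end{document}
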